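\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Large deviations in randomly perforated domains]{Large deviations for nonlinear Dirichlet problems in randomly perforated domains}
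\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle for nonconvex vectorial functionals with $q$-growth, $1<q<n$, in a domain of $\R^n$ perforated by Poisson balls of critical size. The principle concerns the random functional itself, in the topology of $\Gamma$-convergence. It holds if and only if the capacity of a hole either has no exponential moment or has a tail with an exponential decay rate, possibly infinite. The rate function is the sum of an entropy for the capacitary term and of a relaxed Hausdorff content, which accounts for exceptionally large holes. To describe the functionals that can occur, we show that for arbitrary holes and arbitrary quasiconvex integrands with $q$-growth every $\Gamma$-limit splits into a bulk term and a term of order zero. As an application we obtain nonlinear vectorial versions of the Donsker--Varadhan asymptotics in a bounded domain.
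\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with minimum problems of the form
\begin{equation}\label{intro:min}
\E_\e^\omega:=\min\bigg\{\int_D f(\nabla u)\dx+\Psi(u)\colon u\in W^{1,q}_0(D\setminus H^\omega_\e;\R^m)\bigg\}\,.
\end{equation}
Here $D\subset\R^n$ is bounded, $f$ is quasiconvex with growth of order $q\in(1,n)$, and $\Psi$ is a lower-order term. The set $H_\e^\omega$ is a union of balls, whose centres form a Poisson process of intensity $\lambda\e^{-n}$ and whose radii are $\e^{n/(n-q)}\rho_i$, with $\rho_i$ independent copies of a random variable $\rho$. We determine all the effective problems that can replace \eqref{intro:min} as $\e\to0^+$, and the exponential order of the probability of each of them.

\medskip

The appearance of a capacitary term in the limit goes back to Marchenko and Khruslov \cite{MK}, Papanicolaou and Varadhan \cite{PV}, and Cioranescu and Murat \cite{CM}. Ansini and Braides \cite{AB} treated nonconvex vectorial energies with periodic holes. Giunti, H\"ofer, and Vel\'azquez \cite{GHV} showed that for the Laplacian it suffices that the random radii have a finite $(n-2)$-moment. Scardia, Zemas, and Zeppieri \cite{SZZ} then proved that, if $\langle\rho^{n-q}\rangle<+\infty$, the functionals in \eqref{intro:min} $\Gamma$-converge almost surely to
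\begin{equation}\label{intro:hom}
\int_Df(\nabla u)\dx+\lambda\langle\rho^{n-q}\rangle\int_D\varphi(u)\dx\,,
\end{equation}
where $\varphi$ is a nonlinear capacity of the unit ball. More general holes and nonlocal energies are considered in \cite{Sato,DFZ}. These results are laws of large numbers. For linear equations, convergence rates and Gaussian fluctuations are studied in \cite{FOT,Giunti,HJ,BF}.

On the exponential scale, the classical results concern the survival probability of Brownian motion among Poisson traps; see Donsker and Varadhan \cite{DV}, Bolthausen \cite{Bol}, Sznitman \cite{Sz}, and, at the critical scaling, van den Berg, Bolthausen, and den Hollander \cite{BBH}. They rest on the Feynman--Kac formula, which is not available for \eqref{intro:min}. Moreover, they detect only those deviations in which the holes are less effective than expected. To our knowledge, a large deviation principle for the Dirichlet problem as a whole was not known even for the Laplacian.

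\medskip

Our main result, Theorem \ref{thm:main}, provides such a principle. Set $\kappa:=\rho^{n-q}$, let $b\in[0,+\infty]$ be the supremum of the $t\ge0$ with $\langle e^{t\kappa}\rangle<+\infty$, and let $\Lambda^*$ be the Legendre transform of $\Lambda(t):=\lambda\langle e^{t\kappa}-1\rangle$. The probability that the random functional is close to a given functional $F$ behaves like $\exp(-\e^{-n}I(F))$, where
\[
I(F)=\inf\bigg\{\int_D\Lambda^*(a)\dx+b\,\C(G)\colon F(u)=G(u)+\int_Da(x)\varphi(u)\dx\ \text{ for all }u\bigg\}\,.
\]
The function $a$ is the density of capacity produced by the holes of critical size. The functional $G$ is produced by the larger holes, which may overlap and may have any size up to that of $D$. Its cost $\C(G)$ is the least asymptotic value of $\sum_ir_i^{n-q}$ over families of balls generating $G$. The principle holds precisely when $b=0$ or $-s^{-1}\log\PP(\kappa>s)$ converges to $b$. In particular, no moment of $\rho$ needs to be finite.

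Since $G$ can be generated by any sequence of holes, we need to know what the limits of nonconvex Dirichlet problems in arbitrary varying domains look like. The answer is known for scalar homogeneous problems \cite{DMos,DD,DMur}, for monotone systems \cite{CG}, and for simultaneously varying linear or monotone operators \cite{DMur2,CC}. Our second result, Theorem \ref{thm:structure}, removes monotonicity and convexity. For arbitrary closed sets and arbitrary varying nonnegative quasiconvex integrands with $q$-growth, every $\Gamma$-limit has the form
\[
\int_Df_0(x,\nabla u)\dx+\int_D\phi(x,u)\dd\mu\,,
\]
where $f_0$ does not depend on the holes and $\mu$ does not depend on the integrands.

As a consequence of the large deviation bounds we compute, for every law of the radii, the Laplace transform of $\E_\e^\omega$ on the exponential scale (Corollary \ref{cor:laplace}). The capacitary density $\lambda\langle\kappa\rangle\varphi(u)$ in \eqref{intro:hom} is replaced by $\lambda\langle1-e^{-\beta\kappa\varphi(u)}\rangle$. For holes larger than critical it is replaced by the Alt--Caffarelli density $\lambda\chi_{\{u\ne0\}}$. These are nonlinear counterparts, in a bounded domain, of the formulas in \cite{BBH} and \cite{DV}.

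In two respects our setting is narrower than that of \cite{SZZ}. We work with a Poisson process with independent marks, since the rate function depends on the full law of the process. We also assume that $f$ is nonnegative and has a recession function, since otherwise even \eqref{intro:hom} may depend on a subsequence.

\medskip

The proofs are variational. From an event of probability $\exp(-L\e^{-n})$ we select one realisation that obeys countably many exponential moment bounds. The holes of this realisation are split into isolated small holes and a remainder. In \cite{GHV,SZZ} the remainder has vanishing capacity, which is false in our situation. Instead, we show that the isolated holes add their capacity to an arbitrary background, and that the small holes lying near the large ones do not affect the limit. We use the joining lemma of \cite{AB} and De Giorgi's averaging over level sets, in the spirit of \cite{BDV}. The identification of $\phi$ through a pointwise Lipschitz estimate is modelled on \cite{CG}. The idea of viewing a random functional as a point of a compact metric space is due to Dal Maso and Modica \cite{DMod}; see \cite{Bal} for Dirichlet problems.

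Section \ref{s:setup} fixes the setting and Section \ref{s:main} contains the statements. The deterministic tools, including the proof of Theorem \ref{thm:structure}, are in Section \ref{s:det}, and the probabilistic ones are in Section \ref{s:sto}. Theorem \ref{thm:main} is proved in Section \ref{s:proof} and Corollary \ref{cor:laplace} in Section \ref{s:cor}.

\section{Notation and setup}\label{s:setup}

\subsection{Notation}
Throughout, $1<q<n$, $m\in\N$, and $D\subset\R^n$ is a bounded connected open set with Lipschitz boundary. We write $|E|$ for the Lebesgue measure of $E$, $(K)_\eta$ for the closed $\eta$-neighbourhood of $K$, and $\langle\cdot\rangle$ for expectations. We use the convention $0\cdot\infty=0$. We fix a smooth function $\sigma\colon[0,+\infty)\to[0,1]$ with $\sigma=0$ on $[0,1]$ and $\sigma=1$ on $[2,+\infty)$.

We set $W:=W_0^{1,q}(D;\R^m)$. Its elements are extended by zero and identified with their quasicontinuous representatives. For a closed set $K$ we set
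\[
W_K:=W^{1,q}_0(D\setminus K;\R^m)=\{u\in W\colon u=0\text{ q.e.\ on }K\}\,,
\]
see \cite[Theorem 4.5]{HKM}. If $K$ is a finite union of closed balls, ``q.e.'' can be replaced by ``a.e.''. All functionals equal $+\infty$ outside $W$, unless otherwise stated, and $F_j\to F$ means $\Gamma$-convergence in $L^q(D;\R^m)$.

The \emph{content} of a finite family of closed balls with radii $r_i$ is $\sum_ir_i^{n-q}$. The capacitary potential of $\overline B_r(x)$ is
\[
P_{x,r}(y):=\min\big\{1,(r/|y-x|)^{(n-q)/(q-1)}\big\}\,,\qquad\int_{\R^n}|\nabla P_{x,r}|^q\dd y=\gamma r^{n-q}\,,
\]
with $\gamma=\gamma(n,q)$. It is the unique minimiser of the $q$-Dirichlet integral among the functions in $L^{nq/(n-q)}(\R^n)$ that equal $1$ on the ball. For a finite family of balls we have
\begin{equation}\label{potential}
p:=\max_iP_{x_i,r_i}=1\ \text{ on their union}\,,\qquad\int_{\R^n}|\nabla p|^q\dx\le\gamma\sum_ir_i^{n-q}\,.
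\end{equation}

\subsection{Integrands}
Fix $0<c_1\le c_2$. Let $\mathcal I$ be the class of Carath\'eodory functions $f\colon D\times\R^{m\times n}\to[0,+\infty)$ that are quasiconvex in the second variable and satisfy
\begin{equation}\label{growth}
f(x,0)=0\,,\qquad c_1(|\xi|^q-1)\le f(x,\xi)\le c_2(|\xi|^q+1)\,.
\end{equation}
Such functions satisfy $|f(x,\xi+\xi')-f(x,\xi)|\le C(1+|\xi|+|\xi'|)^{q-1}|\xi'|$. By Young's inequality,
\begin{equation}\label{young}
f(x,\xi+\xi')\le f(x,\xi)+Ct(1+|\xi|^q)+Ct^{1-q}|\xi'|^q\qquad\text{for }0<t\le1\,.
\end{equation}
We use the following known results.
\begin{itemize}
\item[(F1)] \cite[Chapters 11 and 12]{BD} Every sequence $(f_j)\subset\mathcal I$ has a subsequence and a limit integrand $f_0$ such that, for every open $A\subset D$, the functionals $\int_Af_j(x,\nabla u)\dx$ on $W^{1,q}(A;\R^m)$ $\Gamma$-converge in $L^q(A;\R^m)$ to $\int_Af_0(x,\nabla u)\dx$. For $A=D$ and $u\in W$, a recovery sequence can be chosen in $W$.
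\item[(F2)] \cite{DD,DMur} For every sequence of closed sets $K_j$ there are a subsequence and a Borel measure $\mu$ on $D$, possibly infinite and vanishing on sets of zero $q$-capacity, such that the scalar functionals $\int_D|\nabla u|^q\dx$ on $W_0^{1,q}(D\setminus K_j)$ $\Gamma$-converge to $\int_D|\nabla u|^q\dx+\int_D|u|^q\dd\mu$.
\item[(F3)] \cite[Lemma 1.2]{FMP} If $(y_j)$ is bounded in $W^{1,q}(D;\R^m)$, then along a subsequence there are $\tilde y_j\in W^{1,q}(D;\R^m)$ with $|\{\tilde y_j\ne y_j\}|\to0$ and $(|\nabla\tilde y_j|^q)$ equi-integrable.
\end{itemize}

\subsection{The random functionals}
Except in Theorem \ref{thm:structure} and Subsection \ref{ss:structure}, $f\in\mathcal I$ is fixed and independent of $x$, and we assume that
\[
g(\xi):=\lim_{t\to+\infty}t^{-q}f(t\xi)
\]
exists for every $\xi$. The convergence is uniform on the unit sphere, so for every $\eta>0$
\begin{equation}\label{fg}
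|f-g|\le\eta\,g+C_\eta\,.
\end{equation}
The capacitary density is
\[
\varphi(z):=\inf\bigg\{\int_{\R^n}g(\nabla\zeta)\dx\colon\zeta-z\in W^{1,q}(\R^n;\R^m)\text{ has compact support},\ \zeta=0\text{ on }B_1(0)\bigg\}\,.
\]
It is positively $q$-homogeneous and comparable to $|z|^q$. Let $\varphi^R$ be the same infimum with the support restricted to $\overline B_R(0)$, $R\ge2$. Adding to $\zeta$ the function $(z'-z)\sigma(|x|)$ shows that $\varphi$ and $\varphi^R$ are continuous. By Dini's theorem and homogeneity, for every $\eta>0$ there is $R$ with
\begin{equation}\label{phiR}
\varphi^R\le(1+\eta)\varphi\,.
\end{equation}

For a closed set $K$ and a Borel function $a\colon D\to[0,+\infty]$ we set
\[
\F_K(u):=\begin{cases}\int_Df(\nabla u)\dx&\text{if }u\in W_K\,,\\+\infty&\text{otherwise}\,,\end{cases}\qquad V_a(u):=\int_Da(x)\varphi(u)\dx\,.
\]
A nonnegative Borel integrand that satisfies \eqref{growth} but is not quasiconvex is covered by passing to its quasiconvex envelope, which amounts to relaxing $\F_K$.

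Let $\X$ be the set of lower semicontinuous functionals $F\ge\F_\emptyset$ on $L^q(D;\R^m)$. Since $\F_\emptyset$ is coercive, there is a distance $d$ that makes $\X$ compact and induces $\Gamma$-convergence \cite[Theorem 10.22]{DM}. We denote by $\K$ the closure in $\X$ of $\{\F_K\colon K\text{ closed}\}$.

Let $\lambda>0$ and let $\rho$ be any random variable with values in $(0,+\infty)$. We set
\[
N:=\e^{-n}\,,\qquad\alpha:=\e^{n/(n-q)}\,,\qquad\ell:=\sqrt{\alpha\e}\,,\qquad\kappa:=\rho^{n-q}\,,
\]
so that $\alpha\ll\ell\ll\e$. Along a sequence $(\e_j)$ we usually omit the index $j$ from these parameters. Let $\pi$ be $\lambda$ times the law of $\kappa$, and let $(x_i,\kappa_i)_i$ be a Poisson process on $D\times(0,+\infty)$ with intensity $N\dx\otimes\pi$. We define
\[
H_\e^\omega:=\bigcup_i\overline B_{r_i}(x_i)\,,\quad\text{where }\ r_i^{n-q}=\kappa_i/N\,,\qquad\F_\e^\omega:=\F_{H_\e^\omega}\,.
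\]
For a finite union of balls $K$, the functional $\F_K$ depends continuously on the centres and the radii. Indeed, vanishing a.e.\ on the balls passes to $L^q$-limits, and $C_c^\infty(D\setminus K;\R^m)$ is dense in $W_K$. Hence $\F_\e$ is a random element of $\K$.

\section{Statement of the main results}\label{s:main}

We define
\[
\Lambda(t):=\int(e^{t\kappa}-1)\dd\pi\,,\qquad b:=\sup\{t\ge0\colon\Lambda(t)<+\infty\}=\liminf_{s\to+\infty}-\frac1s\log\PP(\kappa>s)\,,
\]
and $\Lambda^*(a):=\sup_{t\in\R}(ta-\Lambda(t))$ for $a\in[0,+\infty)$. The function $\Lambda^*$ is finite, continuous, convex and nonnegative, and $\Lambda^*(0)=\lambda$. We let $\Lambda^*(+\infty)$ be its limit at infinity, which is $+\infty$ if $b>0$ and $0$ if $b=0$. Then $\Lambda^*(\bar a)=0$ for $\bar a:=\lambda\langle\kappa\rangle\in(0,+\infty]$. We set $J(a):=\int_D\Lambda^*(a(x))\dx$.

For $G\in\K$, the \emph{relaxed content} $\C(G)$ is the infimum of $\liminf_k\sum_ir_{k,i}^{n-q}$ over all sequences of finite families of closed balls, centred in $D$ and with radii $r_{k,i}$, whose unions $K_k$ satisfy $\F_{K_k}\to G$. The rate function is
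\begin{equation}\label{rate}
I(F):=\inf\big\{J(a)+b\,\C(G)\colon G\in\K,\ a\colon D\to[0,+\infty]\text{ Borel},\ F=G+V_a\big\}\,.
\end{equation}
The relevant condition on the radii is
\begin{equation}\label{R}\tag{R}
b=0\,,\qquad\text{or}\qquad\lim_{s\to+\infty}-\frac1s\log\PP(\kappa>s)\ \text{ exists in }(0,+\infty]\,.
\end{equation}

\begin{theorem}\label{thm:main}
The family $(\F_\e)$ satisfies a large deviation principle in $\K$ with speed $\e^{-n}$ if and only if \eqref{R} holds. More precisely:
\begin{itemize}
\item[(i)] For every law of the radii and every closed set $\mathcal S\subset\K$,
\[
\limsup_{\e\to0^+}\e^n\log\PP(\F_\e\in\mathcal S)\le-\inf_{\mathcal S}I\,.
\]
\item[(ii)] If \eqref{R} holds, then $I$ is lower semicontinuous and, for every open set $\mathcal O\subset\K$,
\[
\liminf_{\e\to0^+}\e^n\log\PP(\F_\e\in\mathcal O)\ge-\inf_{\mathcal O}I\,.
\]
\item[(iii)] If \eqref{R} fails, no lower semicontinuous rate function satisfies both bounds.
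\end{itemize}
\end{theorem}

\begin{remark}[The three regimes]\label{rem:regimes}
If $b=+\infty$, for instance for bounded radii, then $I(\F_\emptyset+V_a)=J(a)$, and $I=+\infty$ on all functionals not of this form (see Lemma \ref{lem:negligible}). Only the density of the capacitary term deviates.

If $0<b<+\infty$, capacity can also condense into macroscopic holes. For a closed ball $B\subset D$ of radius $R$ we have $I(\F_B+V_{\bar a})=bR^{n-q}$ (see Lemma \ref{lem:ball}).

If $b=0$, for instance for power-law tails, then $I\le\lambda|D|$ on the whole of $\K$, and $I(G+V_{\bar a})=0$ for every $G\in\K$. Adding holes costs nothing at this speed, and only removing them is penalised.
\end{remark}

\begin{remark}[Energies and solutions]\label{rem:contraction}
Let $\Psi\colon L^q(D;\R^m)\to\R$ be continuous, with $\Psi(u)\ge-C(1+\|u\|_{L^q})$. By equi-coerciveness, $F\mapsto\min(F+\Psi)$ is continuous on $\K$. Under \eqref{R}, the contraction principle then gives a large deviation principle for the minima $\E_\e$ in \eqref{intro:min}. If $m=1$, $f(\xi)=|\xi|^q$, and $\Psi$ is linear, then by (F2) the minimiser of $F+\Psi$ is unique, and so it depends continuously on $F\in\K$. Hence the solutions of the $q$-Laplace equation in $D\setminus H_\e^\omega$ satisfy a large deviation principle in $L^q(D)$.
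\end{remark}

The next theorem describes the elements of $\K$ when applied with $f_j=f$. It is also used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:structure}
Let $(f_j)\subset\mathcal I$ and let $(K_j)$ be closed sets, converging to $f_0$ and $\mu$ in the sense of {\rm(F1)} and {\rm(F2)}. Then there are a subsequence and a Borel function $\phi\colon D\times\R^m\to[0,+\infty)$ such that the functionals $\int_Df_j(x,\nabla u)\dx$ on $W_{K_j}$ $\Gamma$-converge to
\[
\int_Df_0(x,\nabla u)\dx+\int_D\phi(x,u)\dd\mu\,,\qquad u\in W\,.
\]
Moreover, with $C=C(n,m,q,c_1,c_2)$,
\begin{equation}\label{phi-bounds}
C^{-1}|z|^q\le\phi(x,z)\le C|z|^q\,,\qquad|\phi(x,z)-\phi(x,z')|\le C(|z|+|z'|)^{q-1}|z-z'|\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:laplace}
Let $\Psi$ be as in Remark \ref{rem:contraction} and let $\beta>0$. For every law of the radii,
\begin{equation}\label{laplace}
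\lim_{\e\to0^+}-\e^n\log\big\langle e^{-\beta\e^{-n}\E_\e}\big\rangle=\min_{u\in W}\bigg\{\beta\int_Df(\nabla u)\dx+\beta\Psi(u)+\lambda\int_D\big\langle1-e^{-\beta\kappa\varphi(u)}\big\rangle\dx\bigg\}\,.
\end{equation}
If $\rho$ is bounded and the radii $\alpha\rho_i$ are replaced by $\alpha'_\e\rho_i$, with $\alpha'_\e\to0$ and $\alpha'_\e/\alpha\to+\infty$, then \eqref{laplace} holds with the last term replaced by $\lambda|\{u\ne0\}|$.
\end{corollary}

For example, take $f(\xi)=|\xi|^q$ and $\Psi(u)=L\big|1-\|u\|^q_{L^q}\big|$. Then $\E_\e=\min\{\lambda_{1,\e},L\}$, where $\lambda_{1,\e}$ is the first Dirichlet eigenvalue of the $q$-Laplacian in the perforated domain. For $L$ large and holes larger than critical we obtain the Donsker--Varadhan formula for the $q$-Laplacian,
\[
\lim_{\e\to0^+}-\e^n\log\big\langle e^{-\beta\e^{-n}\lambda_{1,\e}}\big\rangle=\min\bigg\{\beta\int_D|\nabla u|^q\dx+\lambda|\{u\neq0\}|\colon u\in W,\ \|u\|_{L^q}=1\bigg\}\,.
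\]

\section{Deterministic building blocks}\label{s:det}

\subsection{Arbitrary perforations}\label{ss:structure}
We begin with a joining lemma that works along level sets and so needs no information on the holes.

\begin{lemma}\label{lem:join}
Let $(f_j)\subset\mathcal I$, and let $(y_j),(z_j)$ be bounded in $W$ with $y_j-z_j\to0$ in $L^q$. There are a bounded sequence $(v_j)\subset W$, sets $E_j$ with $|E_j|\to0$, and functions $e_j\to0$ in $L^1(D)$, such that $v_j-z_j\to0$ in $L^q$, $v_j=0$ q.e.\ on $\{y_j=0\}$, and
\[
f_j(x,\nabla v_j)\le f_j(x,\nabla z_j)+\chi_{E_j}f_j(x,\nabla y_j)+e_j\quad\text{a.e.\ in }D\,.
\]
\end{lemma}

\begin{proof}
For $\eta>0$ and $y,z\in\R^m$ set
\[
\hat z:=\sigma\big(|z|/(2\eta)\big)z\,,\qquad\Theta_\eta(y,z):=\hat z+\sigma\big(|y-z|/\eta\big)(y-\hat z)\,.
\]
Since $|\hat z-z|\le4\eta$, the map $\Theta_\eta$ is Lipschitz with a constant independent of $\eta$, and $|\Theta_\eta(y,z)-z|\le|y-z|+4\eta$. Considering the cases $|z|\ge2\eta$ and $|z|<2\eta$, we see that $\Theta_\eta(0,z)=0$.

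Let $\delta_j:=\|y_j-z_j\|_{L^q}^{1/2}+1/j$, and choose $k_j\to+\infty$ with $2^{k_j}\delta_j\to0$. Every point belongs to at most two of the sets
\[
Z_j^\eta:=\{\eta<|y_j-z_j|<2\eta\}\cup\{2\eta<|z_j|<4\eta\}\,,\qquad\eta=2^l\delta_j,\ 1\le l\le k_j\,.
\]
For one of these values $\eta_j$, the integral of $1+|\nabla y_j|^q+|\nabla z_j|^q$ over $Z_j^{\eta_j}$ is therefore at most $C/k_j$. Set $v_j:=\Theta_{\eta_j}(y_j,z_j)$ and $E_j:=\{|y_j-z_j|\ge2\eta_j\}$. Then $|E_j|\to0$ and $v_j=y_j$ on $E_j$. Outside $E_j\cup Z_j^{\eta_j}$ the function $v_j$ equals $z_j$ or $0$. As $f_j\ge0=f_j(x,0)$, the inequality holds with $e_j:=\chi_{Z_j^{\eta_j}}f_j(x,\nabla v_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We may assume that the functionals $\Gamma$-converge to some $F$. We pass to further subsequences freely, since this preserves all the $\Gamma$-limits. We call $(y_j)$ \emph{admissible for} $u$ if $y_j\in W_{K_j}$, $(y_j)$ is bounded in $W$, and $y_j\to u$ in $L^q$. If
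\[
f_j(x,\nabla y_j)\dx\overset{*}{\rightharpoonup}f_0(x,\nabla u)\dx+X\quad\text{as measures on }\overline D\,,
\]
we call $X$ the \emph{excess} of $(y_j)$.

\smallskip
\emph{Step 1: Sets of small measure.} We claim that, if $|E_j|\to0$ and $0\le\psi\in C(\overline D)$, then
\begin{equation}\label{small-sets}
\limsup_j\int_{E_j}\psi f_j(x,\nabla y_j)\dx\le\int\psi\dd X\,,\qquad\limsup_j\int_{E_j}\psi|\nabla y_j|^q\dx\le\frac1{c_1}\int\psi\dd X\,.
\end{equation}
Along a subsequence realising the first upper limit, take $\tilde y_j$ as in (F3). Then $\tilde y_j\to u$ in $L^q$. By equi-integrability, and by (F1) on the open sets $D\cap\{\psi>t\}$,
\[
\liminf_j\int_{D\setminus E_j}\psi f_j(x,\nabla y_j)\dx\ge\liminf_j\int_D\psi f_j(x,\nabla\tilde y_j)\dx\ge\int_D\psi f_0(x,\nabla u)\dx\,.
\]
This proves the first inequality, and the second follows from \eqref{growth}. In particular $X\ge0$. The argument does not use the constraint, so a recovery sequence in (F1) has a nonnegative excess of total mass zero, that is, it has excess $0$.

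\smallskip
\emph{Step 2: Lower bound for the excess.} Let $0\le\psi\in C_c^\infty(D)$ and let $u^k$ be a component of $u$. Apply Lemma \ref{lem:join}, with the scalar integrand $|\xi|^q$, to $\psi y_j^k$ and to the constant sequence $\psi u^k$. The liminf inequality in (F2) and \eqref{small-sets} give
\[
\int_D\psi^q|u^k|^q\dd\mu\le\liminf_j\int_{E_j}|\nabla(\psi y_j^k)|^q\dx=\liminf_j\int_{E_j}\psi^q|\nabla y_j^k|^q\dx\le\frac1{c_1}\int\psi^q\dd X\,.
\]
Hence $X\ge c_1|u^k|^q\mu$.

In the scalar case $f_j=|\xi|^q$ we can take $c_1=1$. Comparing total masses, we find that a recovery sequence for $s$ in (F2) has excess exactly $|s|^q\mu$. Let $U:=\{u\in W\colon\int_D|u|^q\dd\mu<+\infty\}$. Arguing componentwise, every $s\in U$ has an admissible sequence $(s_j)$ such that, whenever $|E_j|\to0$ and $0\le\psi\in C(\overline D)$,
\begin{equation}\label{sj}
\limsup_j\int_{E_j}\psi|\nabla s_j|^q\dx\le C\int_D\psi|s|^q\dd\mu\,.
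\end{equation}
It also follows that $F$ is finite exactly on $U$.

\smallskip
\emph{Step 3: Recovery sequences have minimal excess.} Let $(u_j)$ be a recovery sequence for $F$ at $u\in U$, with excess $X$, and let $(y_j)$ be admissible for $u$, with excess $X'$. We claim that $X\le X'$.

Let $\nu,\nu',\nu''$ be the weak$^*$ limits of $f_j(x,\nabla u_j)\dx$, $f_j(x,\nabla y_j)\dx$, and $(1+|\nabla u_j|^q+|\nabla y_j|^q)\dx$. Let $A\subset\overline D$ be compact, and let $\psi$ be a smooth cut-off function equal to $1$ on $(A)_\delta$ and to $0$ outside $(A)_{2\delta}$. The sequence $\psi y_j+(1-\psi)u_j$ is admissible for $u$, and $(y_j-u_j)\otimes\nabla\psi\to0$ in $L^q$. Therefore
\[
\nu(\overline D)=F(u)\le\nu'\big((A)_\delta\big)+\nu(\overline D\setminus A)+C\nu''\big((A)_{2\delta}\setminus A\big)\,.
\]
Letting $\delta\to0^+$ gives $\nu(A)\le\nu'(A)$, which proves the claim.

\smallskip
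\emph{Step 4: Comparison of excesses.} Let $u,v\in U$ have recovery sequences $(u_j),(v_j)$ with excesses $X_u,X_v$. Take $(s_j)$ as in \eqref{sj} for $s=v-u$, and let $(z_j)$ be a recovery sequence for $v$ in (F1). Lemma \ref{lem:join}, applied to $y_j:=u_j+s_j$ and $z_j$, yields an admissible sequence for $v$. By Steps 1 and 3,
\[
\int\psi\dd X_v\le\limsup_j\int_{E_j}\psi f_j(x,\nabla u_j+\nabla s_j)\dx\qquad\text{for }0\le\psi\in C(\overline D)\,.
\]
Using \eqref{young}, \eqref{small-sets}, and \eqref{sj}, we obtain
\begin{equation}\label{compare}
X_v\le(1+Ct)X_u+Ct^{1-q}|v-u|^q\mu\qquad\text{for }0<t\le1\,.
\end{equation}
Taking $u=u_j=0$ shows that $X_v\le C|v|^q\mu$.

\smallskip
\emph{Step 5: Definition of $\phi$.} Let $(w_k)$ be dense in $W_0^{1,q}(D)\cap L^q_\mu(D)$ for the $W^{1,q}$-norm. Set $w:=\sum_k\delta_k|w_k|$, with $\delta_k>0$ so small that the series converges in $W^{1,q}$ and in $L^q_\mu$. Then $\mu$ is $\sigma$-finite on $\{w>0\}$. Every $u\in U$ vanishes q.e.\ on $\{w=0\}$, because its components are q.e.\ limits of subsequences of $(w_k)$.

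By Steps 2 and 4, $X_u=\phi_u\mu$ for a density $\phi_u$ that vanishes on $\{w=0\}$ and satisfies $C^{-1}|u|^q\le\phi_u\le C|u|^q$. Writing \eqref{compare} for all rational $t$ and letting $t$ tend to $|v-u|/(|u|+|v|)$ pointwise, we get
\begin{equation}\label{lip}
|\phi_u-\phi_v|\le C(|u|+|v|)^{q-1}|u-v|\qquad\mu\text{-a.e.}
\end{equation}
Fix a subsequence along which the functions $u^{k,z}:=z\min\{kw,1\}$, with $k\in\N$ and $z\in\R^m$ rational, all have recovery sequences with an excess. Set $\phi(x,z):=\phi_{u^{k,z}}(x)$ on $\{w\ge1/k\}$. By \eqref{lip}, for $\mu$-a.e.\ $x\in\{w>0\}$ this definition is independent of $k$ and satisfies \eqref{phi-bounds}, so it extends by continuity to all $z$. At the remaining points set $\phi(x,z):=|z|^q$.

For $u\in U$, a recovery sequence has an excess along a further subsequence. Applying \eqref{lip} with $v=u^{k,z}$ for all $k$ and $z$ gives $\phi_u(x)=\phi(x,u(x))$ for $\mu$-a.e.\ $x$. Taking total masses yields the formula for $F(u)$. For $u\in W\setminus U$ both sides are infinite.
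\end{proof}

\subsection{Adding a capacitary term}
We return to the fixed integrand $f$. In the next lemma $a$ may be infinite on a set of positive measure.

\begin{lemma}\label{lem:cont}
Let $G_k\to G$ in $\K$, and let $a_k,a\colon D\to[0,+\infty]$ be Borel functions with $a_k\le a$ and $a_k\to a$ a.e. Then $G_k+V_{a_k}\to G+V_a$.
\end{lemma}

\begin{proof}
The liminf inequality follows from Fatou's lemma. Let $G(u)+V_a(u)<+\infty$, and let $u_k\to u$ with $G_k(u_k)\to G(u)$. By Theorem \ref{thm:structure}, $G_k(v)=\int_Df(\nabla v)\dx+\int_D\phi_k(x,v)\dd\mu_k$, with uniform constants in \eqref{phi-bounds}. Thus the measures $|\nabla u_k|^q\dx+|u_k|^q\mu_k$ have bounded mass.

Fix $p\in\N$. For some $T_k\in\{2,4,\dots,2^p\}$, the set $Z_k:=\{T_k|u|<|u_k|<2T_k|u|\}$ has mass at most $C/p$ for this measure. Define
\[
v_k:=\Big(1-\sigma\Big(\frac{|u_k|}{T_k|u|}\Big)\Big)u_k\ \text{ where }u\ne0\,,\qquad v_k:=0\ \text{ where }u=0\,.
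\]
This is a Lipschitz function of $(u_k,u)$, so $v_k\in W$. Outside $Z_k$ it equals $u_k$ or $0$. On $Z_k$ we have $|v_k|\le|u_k|$ and $|\nabla v_k|\le C(|\nabla u_k|+2^p|\nabla u|)$. Moreover $|Z_k|\to0$, since $Z_k\subset\{0<|u|<|u_k-u|\}$. Hence
\[
\limsup_kG_k(v_k)\le G(u)+C/p\,.
\]
Finally, $|v_k|\le2^{p+1}|u|$ and $v_k\to u$ in measure. By dominated convergence, $v_k\to u$ in $L^q$ and $V_{a_k}(v_k)\to V_a(u)$. Since $p$ is arbitrary, the limsup inequality follows.
\end{proof}

\begin{proposition}\label{prop:add}
Let $\e_j\to0$, $M,\theta>0$, and let $K_j$ be closed sets with $\F_{K_j}\to G$. For each $j$, let $H_j$ be a finite union of balls $\overline B_{r_i}(x_i)$ with $\kappa_i:=Nr_i^{n-q}\le M$. Assume that the balls $B_{\theta\e}(x_i)$ are pairwise disjoint and contained in $D$, that $B_\ell(x_i)\cap K_j=\emptyset$, and that $N^{-1}\sum_i\kappa_i\delta_{x_i}\overset*\rightharpoonup a\dx$ on $\overline D$. Then $\F_{K_j\cup H_j}\to G+V_a$.
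\end{proposition}

\begin{proof}
\emph{Step 1: Joining.} Let $(u_j)$ be bounded in $W$, with $u_j\to u$ in $L^q$. We modify $u_j$ as in \cite[Lemma 3.1]{AB}. Set $s_*:=\sqrt{\alpha\ell}$. The set $B_\ell(x_i)\setminus B_{s_*}(x_i)$ contains $k_j\to+\infty$ disjoint annuli of the form $\{s<|x-x_i|<2s\}$. One of them, $A_i$, satisfies
\[
\int_{A_i}|\nabla u_j|^q\dx\le\frac1{k_j}\int_{B_\ell(x_i)}|\nabla u_j|^q\dx\,.
\]
Let $z_i$ be the mean of $u_j$ on $A_i$, and let $B_i$ be the ball bounded by the middle sphere of $A_i$. Set $\tilde u_j:=u_j+\sum_i\psi_i(z_i-u_j)$, where $\psi_i\in C_c^\infty(A_i;[0,1])$ equals $1$ on $\partial B_i$ and $|\nabla\psi_i|\le C/\diam A_i$. The balls $B_\ell(x_i)$ have total measure at most $CN\ell^n\to0$. By the Poincar\'e inequality on the annuli,
\begin{equation}\label{joined}
\int_Df(\nabla\tilde u_j)\dx=\int_Df(\nabla u_j)\dx+o(1)\,,\qquad\tilde u_j=z_i\ \text{ on }\partial B_i\,.
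\end{equation}
Any sequence that is bounded in $W$ and equals $u_j$ outside the balls $B_\ell(x_i)$ converges to $u$ in $L^q$.

\smallskip
\emph{Step 2: The capacitary sum.} Let $\bar u_i$ be the mean of $u_j$ on $B_{\theta\e}(x_i)$. The Sobolev--Poincar\'e inequality on this ball and H\"older's inequality on $A_i$ give
\begin{equation}\label{means}
|z_i-\bar u_i|^q\le Cs_*^{q-n}\int_{B_{\theta\e}(x_i)}|\nabla u_j|^q\dx\,.
\end{equation}
Let $\hat u_j$ equal $z_i$ on $B_{\theta\e}(x_i)$ and $u_j$ elsewhere. Since $\e^n=\alpha^{n-q}$, we obtain
\[
\|\hat u_j-u_j\|^q_{L^q}\le C\big((\alpha/s_*)^{n-q}+\e^q\big)\to0\,.
\]
The functions $a_j:=\sum_i\kappa_i(N|B_{\theta\e}|)^{-1}\chi_{B_{\theta\e}(x_i)}$ are bounded in $L^\infty(D)$ and converge weakly$^*$ to $a$. Therefore
\begin{equation}\label{riemann}
\sum_ir_i^{n-q}\varphi(z_i)=\int_Da_j\varphi(\hat u_j)\dx\to V_a(u)\,.
\end{equation}

\smallskip
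\emph{Step 3: The two inequalities.} Suppose that $u_j\in W_{K_j\cup H_j}$. Let $v_j$ equal $z_i$ on $B_i$ and $\tilde u_j$ elsewhere. Then $v_j\in W_{K_j}$ and $v_j\to u$. Since $r_i\le C\alpha\ll s_*$, the function $\tilde u_j$ vanishes on $B_{r_i}(x_i)$, so $\int_{B_i}g(\nabla\tilde u_j)\dx\ge r_i^{n-q}\varphi(z_i)$ by scaling. From \eqref{fg} and \eqref{joined},
\[
\int_Df(\nabla u_j)\dx\ge\F_{K_j}(v_j)+(1-\eta)\sum_ir_i^{n-q}\varphi(z_i)-o(1)\,.
\]
Together with \eqref{riemann}, this gives the liminf inequality.

Conversely, let $(u_j)$ be a recovery sequence for $G$ at $u$, and take $R$ as in \eqref{phiR}. For $j$ large we have $B_{Rr_i}(x_i)\subset B_i$. On $B_i$ replace $\tilde u_j$ by $\zeta_i((x-x_i)/r_i)$, where $\zeta_i$ is a minimiser for $\varphi^R(z_i)$. The new functions belong to $W_{K_j\cup H_j}$. As $f\ge0$, their energy is at most
\[
\F_{K_j}(u_j)+(1+\eta)^2\sum_ir_i^{n-q}\varphi(z_i)+o(1)\,.
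\]
They converge to $u$, and \eqref{riemann} gives the limsup inequality.
\end{proof}

\begin{lemma}\label{lem:negligible}
Let $K,K_k$ be closed sets with $K\subset K_k\subset(K)_{\eta_k}\cup Z_k$. Assume that $\eta_k\to0$ and that $Z_k$ is the union of a finite family of balls whose content tends to $0$. Then $\F_{K_k}\to\F_K$. In particular, $\C(G)=0$ only for $G=\F_\emptyset$, and the functionals associated with finite unions of balls centred in $D$ are dense in $\K$.
\end{lemma}

\begin{proof}
The liminf inequality follows from $\F_{K_k}\ge\F_K$. By density, it suffices to prove the limsup inequality for $u\in C_c^\infty(D\setminus K;\R^m)$. Let $p_k$ be the function in \eqref{potential} for $Z_k$. Then $(1-p_k)u\in W_{K_k}$ for $k$ large, and $(1-p_k)u\to u$ strongly in $W$. For the last two statements, take $K=\emptyset$, or cover the closure of $K\cap D$ by finitely many small balls centred in $K\cap D$.
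\end{proof}

\section{Stochastic building blocks}\label{s:sto}

The first lemma reduces the upper bound to a statement on deterministic sequences.

\begin{lemma}\label{lem:select}
Let $N_j\ge j$, and let $\A_j$ be events with $\PP(\A_j)\ge e^{-N_j(L+o(1))}$. Let $Z_j^k$, $j,k\in\N$, be random variables with $\langle e^{Z_j^k}\rangle<+\infty$. Then there are $\omega_j\in\A_j$ such that
\[
\limsup_j\frac1{N_j}\Big(Z_j^k(\omega_j)-\log\langle e^{Z_j^k}\rangle\Big)\le L\qquad\text{for every }k\,.
\]
\end{lemma}

\begin{proof}
By Markov's inequality, the event $\{Z_j^k-\log\langle e^{Z_j^k}\rangle>\log(2j/\PP(\A_j))\}$ has probability at most $\PP(\A_j)/(2j)$. Choose $\omega_j\in\A_j$ outside these events for $k\le j$.
\end{proof}

For $\theta\in(0,1]$ we call a hole \emph{$\theta$-crowded} if its centre is at distance less than $2\theta\e$ from another centre, or less than $\theta\e$ from $\partial D$. Let $Y_\theta$ be the number of $\theta$-crowded holes.

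\begin{lemma}\label{lem:crowded}
For every $t>0$ there is $C_t$, independent of $\theta$, such that
\[
\limsup_{\e\to0^+}N^{-1}\log\langle e^{tY_\theta}\rangle\le C_t\theta^n\,.
\]
\end{lemma}

\begin{proof}
Consider the $2^n$ grids of cubes of side $4\theta\e$ obtained from one of them by the shifts in $\{0,2\theta\e\}^n$. Two points at distance less than $2\theta\e$ lie in a common cube of one of these grids. Hence
\[
Y_\theta\le Y'+\sum_{\text{grids}}\ \sum_Qn_Q\chi_{\{n_Q\ge2\}}\,,
\]
where $n_Q$ is the number of centres in $Q$, and $Y'$ counts the centres within $\theta\e$ of $\partial D$. By H\"older's inequality it suffices to treat $Y'$ and each grid separately, with $t$ replaced by $(2^n+1)t$.

The variable $Y'$ is Poisson with mean $o(N)$. Within a grid, the $n_Q$ are independent Poisson variables with mean at most $p:=\lambda(4\theta)^n$, and
\[
\big\langle\exp(tn_Q\chi_{\{n_Q\ge2\}})\big\rangle\le1+\sum_{k\ge2}\frac{(pe^t)^k}{k!}\le1+C_t\theta^{2n}\,.
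\]
At most $CN\theta^{-n}$ cubes of the grid meet $D$, and the claim follows.
\end{proof}

We also need a standard step of the proof of Cram\'er's theorem \cite[Section 2.2]{DZ}. Set
\[
\Lambda_M(t):=\int_{(0,M]}(e^{t\kappa}-1)\dd\pi\,,\qquad\pi_M:=\pi((M,+\infty))\,.
\]
For $M$ large, $\Lambda_M'$ is an increasing bijection from $\R$ onto $(0,+\infty)$.

\begin{lemma}\label{lem:cramer}
For $a\in(0,+\infty)$ we have $\Lambda_M^*(a)+\pi_M\to\Lambda^*(a)$ as $M\to+\infty$.
\end{lemma}

\begin{proof}
The continuous functions $t\mapsto ta-\Lambda_M(t)+\pi_M=ta+\lambda-\int_{(0,M]}e^{t\kappa}\dd\pi$ decrease to $ta-\Lambda(t)$ as $M\to+\infty$. Their superlevel sets are compact and nested for $M$ large, so their maxima converge to the supremum of the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
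Let $F\in\K$, $L<+\infty$, and $\e_j\to0$. Let $\A_j\subset\{d(\F_{\e_j},F)<1/j\}$ be events with $\PP(\A_j)\ge e^{-N(L+o(1))}$. Then there are $G\in\K$, a Borel function $a\colon D\to[0,+\infty]$, and $S\in[0,+\infty]$ such that
\[
F=G+V_a\,,\qquad J(a)+bS\le L\,.
\]
If $b>0$, then $G=\lim_k\F_{K_k}$, where each $K_k$ is the union of some of the holes of a realisation in $\bigcup_j\A_j$, and the contents of these families have upper limit at most $S$. In particular, $I(F)\le L$.
\end{proposition}

\begin{proof}
For $M\in\N$, call a hole \emph{small} if $\kappa_i\le M$ and \emph{large} otherwise. Set
\[
\nu_j^M:=\frac1N\sum_{\text{small}}\kappa_i\delta_{x_i}\,,\qquad S_j^M:=\frac1N\sum_{\text{large}}\kappa_i\,.
\]
Let $T_j^M$ be the set of points of $D$ within distance $\ell$ of a large hole. Let $\Sigma_j^M$ be the set of points of $D$ within distance $\ell$ of the boundary sphere of a large hole. Write $n_j^M(T)$ for the number of small holes centred in $T$.

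\smallskip
\emph{Step 1: Choice of the realisations.} Passing to a subsequence, we may assume that $N\ge j$. We apply Lemma \ref{lem:select} to the following countable family, where $M$ ranges in $\N$.
\begin{itemize}
\item[(a)] The variables $N\int h\dd\nu_j^M+tNS_j^M$, where $h$ lies in a countable dense subset of $C(\overline D)$, and $t=0$ or $t$ is a rational number in $(0,b)$. The logarithm of their exponential moment is $N\big(\int_D\Lambda_M(h)\dx+\delta_M(t)\big)$, where $\delta_M(t):=|D|(\Lambda(t)-\Lambda_M(t))\to0$ as $M\to+\infty$.
\item[(b)] The variables $tY_\theta$, with $t,1/\theta\in\N$.
\item[(c)] The variables $t\,n_j^M(T)-\lambda N(e^t-1)|T|$, where $t\in\N$ and $T=\Sigma_j^M$ or $T=T_j^M\cap O$, with $O$ a finite union of open balls with rational centres and radii. The set $T$ depends only on the large holes, which are independent of the small ones. Hence the exponential moment is at most $1$.
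\end{itemize}
From now on all quantities are evaluated at the resulting realisations $\omega_j$. In particular, $\F_{\e_j}^{\omega_j}\to F$.

By (a), the masses of $\nu_j^M$ are bounded in $j$. Along a subsequence, for every $M$ we have $\nu_j^M\overset*\rightharpoonup\nu^M$ on $\overline D$ and $S_j^M\to S^M\in[0,+\infty]$, and
\begin{equation}\label{ub1}
\int h\dd\nu^M-\int_D\Lambda_M(h)\dx+tS^M\le L+\delta_M(t)\,.
\end{equation}
By approximation, \eqref{ub1} holds for every bounded Borel function $h$ on $\overline D$. By (b) and Lemma \ref{lem:crowded}, $y_\theta:=\limsup_jY_\theta/N\le(L+C_t\theta^n)/t$ for every $t\in\N$, so
\begin{equation}\label{ub2}
y_\theta\to0\quad\text{as }\theta\to0^+\,.
\end{equation}
Finally, for the sets $T$ in (c) and every $t\in\N$,
\begin{equation}\label{ub3}
\limsup_j\frac{n_j^M(T)}N\le\frac Lt+\lambda e^t\limsup_j|T|\,.
\end{equation}

\smallskip
\emph{Step 2: The entropy bound.} Taking for $h$ in \eqref{ub1} large multiples of the characteristic function of a null set, we find that $\nu^M=a_M\dx$. As $M\to+\infty$, the densities $a_M$ increase to some $a$ and the numbers $S^M$ decrease to some $S$. If $b>0$, a small positive constant $h$ shows that $a\in L^1(D)$.

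Let $h$ be a simple function with values in $(-\infty,b)\cup\{0\}$. Letting $M\to+\infty$ in \eqref{ub1} gives
\[
\int_D\big(ha-\Lambda(h)\big)\dx+tS\le L\,.
\]
For a.e.\ $x$, $\Lambda^*(a(x))$ is the supremum of $sa(x)-\Lambda(s)$ over the rational numbers $s\in(-\infty,b)\cup\{0\}$. This includes the case $b=0$, $a(x)=+\infty$. Optimising in $h$ and $t$, we obtain $J(a)+bS\le L$.

\smallskip
\emph{Step 3: Small holes near large holes.} Let $(u^k)$ be $L^q$-dense in $\{F<+\infty\}$, and set $A:=\bigcup_k\{u^k\ne0\}$. Every $u$ with $F(u)<+\infty$ vanishes a.e.\ outside $A$. We claim that
\begin{equation}\label{TA}
|T_j^M\cap A|\to0\quad\text{as }j\to+\infty\,.
\end{equation}
Let $F(u)<+\infty$, and let $(u_j)$ be a recovery sequence. Tile $\R^n$ by cubes of side $\ell$. Large holes have radius at least $\alpha$. So, if a cube meets $T_j^M$, the concentric cube $Q$ of side $7\ell$ contains a ball of radius $\alpha$ on which $u_j=0$. As in \eqref{means}, the Sobolev--Poincar\'e inequality gives
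\[
\int_Q|u_j|^q\dx\le C\ell^n\alpha^{q-n}\int_Q|\nabla u_j|^q\dx\,.
\]
Summing over the cubes, we get $\int_{T_j^M}|u_j|^q\dx\le C(\ell/\e)^n\to0$. Hence $|T_j^M\cap\{u\ne0\}|\to0$, and \eqref{TA} follows.

Along a subsequence, the restriction of $\nu_j^M$ to $T_j^M$ converges to a measure $\tau^M\le a_M\dx$, for every $M$. By \eqref{ub3} and \eqref{TA},
\[
\tau^M(O)\le M\big(L/t+\lambda e^t|O\setminus A|\big)\,.
\]
Letting first $|O\triangle A|\to0$ and then $t\to+\infty$, we conclude that $\tau^M(A)=0$.

\smallskip
\emph{Step 4: Decomposition of $F$.} By \eqref{ub2} we can choose $\theta_M$ with $My_{\theta_M}\le2^{-M}$. Call a small hole \emph{isolated} if it is not $\theta_M$-crowded and its centre is not in $T_j^M$. Let $K_j^M$ be the union of all the other holes, small or large. Along a subsequence, for every $M$ we have $\F_{K_j^M}\to G_M$, and the part of $\nu_j^M$ due to the isolated holes converges to $a_M'\dx$ with $a'_M\le a_M$. For $j$ large, the isolated holes and $K_j^M$ satisfy the assumptions of Proposition \ref{prop:add}. Therefore
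\[
F=G_M+V_{a_M'}\,.
\]
Since $\tau^M(A)=0$, we have $\int_A(a_M-a_M')\dx\le My_{\theta_M}\le2^{-M}$.

Let $a''_M$ equal $a'_M$ on $A$ and $a_M$ on $D\setminus A$. Then also $F=G_M+V_{a_M''}$. Indeed, if $F(u)<+\infty$, then $u=0$ a.e.\ outside $A$. If $F(u)=+\infty$, the equality follows from $a_M''\ge a_M'$. Now $a_M''\le a$ and $a_M''\to a$ a.e. Along a subsequence $G_M\to G$ in $\K$, and Lemma \ref{lem:cont} gives $F=G+V_a$.

\smallskip
\emph{Step 5: The content.} Let $b>0$, so that $S^M<+\infty$ by \eqref{ub1}. There are at most $NS_j^M$ large holes, and only those with $r_i\le\diam D+1$ contribute to $\Sigma_j^M$. For these, $r_i^{n-1}\le Cr_i^{n-q}$. Hence
\[
|\Sigma_j^M|\le C\sum_{\text{large}}\big(\ell^n+\ell r_i^{n-q}\big)\le C(N\ell^n+\ell)S_j^M\to0\,,
\]
and \eqref{ub3} gives $n_j^M(\Sigma_j^M)=o(N)$.

For $j$ large, a small hole centred in $T_j^M\setminus\Sigma_j^M$ is contained in a large hole. So $K_j^M$ is the union of the large holes, the $\theta_M$-crowded small holes, and the small holes centred in $\Sigma_j^M$. This family has content at most $S^M+2^{-M}+o(1)$. A diagonal argument concludes the proof.
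\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $F\in\K$ set
\[
I^+(F):=-\inf_{\delta>0}\limsup_{\e\to0^+}\e^n\log\PP\big(d(\F_\e,F)<\delta\big)\,.
\]
If $L:=I^+(F)$ is finite, there is a sequence $\e_j\to0$ along which the events $\{d(\F_{\e_j},F)<1/j\}$ satisfy the assumption of Proposition \ref{prop:upper}. Thus $I^+\ge I$. A closed set $\mathcal S\subset\K$ is compact, and covering it by finitely many small balls gives (i).
\end{proof}

\subsection{The lower bound}
Given a sequence $\e_j\to0$, we set for $F\in\X$
\[
I^-(F):=-\inf_{\delta>0}\liminf_j\e_j^n\log\PP\big(d(\F_{\e_j},F)<\delta\big)\,.
\]
By its definition, $I^-$ is lower semicontinuous on $\X$.

\begin{proposition}\label{prop:lower}
Let $K$ be the union of finitely many distinct balls $\overline B_{R_l}(y_l)$ with $y_l\in D$. If $K\ne\emptyset$, assume that $0<b<+\infty$ and that there are $\eta_j\to0$, with $\eta_j\ge1/N$, such that for every $l$
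\begin{equation}\label{big}
\pi\big(\{\kappa\colon R_l+\eta_j\le(\kappa/N)^{1/(n-q)}\le R_l+2\eta_j\}\big)\ge e^{-N(bR_l^{n-q}+o(1))}\,.
\end{equation}
Then $I^-(\F_K+V_a)\le J(a)+b\sum_lR_l^{n-q}$ for every Borel function $a\colon D\to[0,+\infty]$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to simple functions.} Assume that $J(a)<+\infty$. By convexity, $\Lambda^*(a\wedge k)\le\lambda+\Lambda^*(a)$, so $J(a\wedge k)\to J(a)$. Moreover $\F_K+V_{a\wedge k}\to\F_K+V_a$ by Lemma \ref{lem:cont}. Both $J(a)$ and $\F_K+V_a$ are continuous under uniform approximation of a bounded function $a$. Since $I^-$ is lower semicontinuous, we may assume that $a$ takes finitely many values, all in $(0,+\infty)$.

\smallskip
\emph{Step 2: Change of measure.} Fix $M$ large, and define $t(x)$ by $\Lambda_M'(t(x))=a(x)$. Let $\mathcal B_j$ be the following event: for every $l$ there is exactly one hole with centre in $B_{\eta_j}(y_l)$ and radius in $[R_l+\eta_j,R_l+2\eta_j]$, and there is no other large hole. By \eqref{big},
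\[
-\log\PP(\mathcal B_j)\le N\Big(|D|\pi_M+b\sum_lR_l^{n-q}+o(1)\Big)\,.
\]
On $\mathcal B_j$, the union of the large holes lies between $K$ and $(K)_{3\eta_j}$.

Let $\QQ_j$ be the law under which the large holes are conditioned on $\mathcal B_j$, and the small holes form an independent Poisson process with intensity $Ne^{t(x)\kappa}\dx\otimes\pi$ on $D\times(0,M]$. Its relative entropy with respect to $\PP$ is
\[
H_j=N\int_D\big(t\Lambda_M'(t)-\Lambda_M(t)\big)\dx-\log\PP(\mathcal B_j)=N\int_D\Lambda_M^*(a)\dx-\log\PP(\mathcal B_j)\,.
\]
In Step 3 we show that
\begin{equation}\label{tilted}
\QQ_j\big(d(\F_{\e_j},\F_K+V_a)<\delta\big)\to1\qquad\text{for every }\delta>0\,.
\end{equation}
The entropy inequality $-\QQ_j(\A)\log\PP(\A)\le H_j+\log2$, valid for every event $\A$, then gives
\[
I^-(\F_K+V_a)\le\int_D\big(\Lambda_M^*(a)+\pi_M\big)\dx+b\sum_lR_l^{n-q}\,.
\]
Letting $M\to+\infty$ and using Lemma \ref{lem:cramer}, we obtain the statement.

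\smallskip
\emph{Step 3: Proof of \eqref{tilted}.} In this step crowding refers to the small holes only. Under $\QQ_j$, the variable $\int h\dd\nu_j^M$ has mean $\int_Dha\dx$ and variance $O(1/N)$ for every $h\in C(\overline D)$. Moreover, $Y_\theta$ has mean at most $CN(\theta^n+\theta\e)\le CN\theta$. By Markov's inequality, with probability at least $1-C2^{-k_0/2}$,
\begin{equation}\label{Ysmall}
Y_\theta\le\theta^{1/2}N\qquad\text{for all }\theta=2^{-k},\ k\ge k_0\,.
\end{equation}
Suppose that \eqref{tilted} fails. Then, for $k_0$ large and along a subsequence, there are realisations in $\mathcal B_j$ that satisfy \eqref{Ysmall}, for which $\nu_j^M\overset*\rightharpoonup a\dx$, and whose functionals converge to some $F\ne\F_K+V_a$.

For $\theta$ as in \eqref{Ysmall}, call a small hole isolated if it is not $\theta$-crowded and its centre is not in $(K)_\theta$. Let $K_j^\theta$ be the union of all the other holes. Along a further subsequence, Proposition \ref{prop:add} gives $F=G_\theta+V_{a_\theta}$ for all these $\theta$. Here $G_\theta=\lim_j\F_{K_j^\theta}$, $a_\theta\le a\chi_{D\setminus K}$, and
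\[
\int_{D\setminus K}(a-a_\theta)\dx\le\int_{D\cap(K)_\theta\setminus K}a\dx+M\theta^{1/2}\,.
\]
For $j$ large, $K\subset K_j^\theta\subset(K)_{2\theta}\cup Z_j^\theta$, where $Z_j^\theta$ is the union of a family of content at most $M\theta^{1/2}$. By Lemma \ref{lem:negligible} and a diagonal argument, $G_\theta\to\F_K$ as $\theta\to0^+$. Along a subsequence $a_\theta\to a\chi_{D\setminus K}$ a.e., so Lemma \ref{lem:cont} gives
\[
F=\F_K+V_{a\chi_{D\setminus K}}=\F_K+V_a\,,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix any sequence $\e_j\to0$, and let $F=G+V_a$ with $J(a)+b\,\C(G)<+\infty$. We show that $I^-(F)\le J(a)+b\,\C(G)$.

If $b=+\infty$, then $G=\F_\emptyset$ by Lemma \ref{lem:negligible}, and Proposition \ref{prop:lower} applies.

If $0<b<+\infty$, then \eqref{R} gives $\pi([Ns_1,Ns_2])=e^{-N(bs_1+o(1))}$ for all $0<s_1<s_2$. So \eqref{big} holds for every finite family of balls, provided $\eta_j\to0$ slowly enough. Choose finite unions of balls $K_k$ with $\F_{K_k}\to G$ and with contents converging to $\C(G)$. By Lemma \ref{lem:cont}, $\F_{K_k}+V_a\to F$. The claim follows from Proposition \ref{prop:lower} and the lower semicontinuity of $I^-$.

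If $b=0$, Lemma \ref{lem:negligible} provides finite unions of balls $K_k$ with $\F_{K_k}\to G$, and again $\F_{K_k}+V_a\to F$. Now $\F_{K_k}+V_a=\F_\emptyset+V_{a_k}$, where $a_k:=+\infty$ on $K_k$ and $a_k:=a$ elsewhere. Since $\Lambda^*(+\infty)=0$, we have $J(a_k)\le J(a)$, and we conclude as before.

Thus $I^-\le I$ along every sequence, which gives the bound for open sets. Since $I\le I^+\le I^-$, we get $I=I^-$ on $\K$, and $I$ is lower semicontinuous.
\end{proof}

\subsection{Necessity of \eqref{R}}
The next lemma says that the cheapest way of generating a macroscopic ball uses one hole of essentially the same radius.

\begin{lemma}\label{lem:ball}
Let $b>0$ and $B:=\overline B_R(y)\subset D$. Suppose that $\F_B+V_{\bar a}=G+V_a$ with $J(a)<+\infty$, and that $G=\lim_k\F_{K_k}$, where the $K_k$ are unions of finite families of balls centred in $D$, with contents $S_k$. Then $\liminf_kS_k\ge R^{n-q}$. The inequality is strict if all the radii are at most $R'$ for some $R'<R$.
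\end{lemma}

\begin{proof}
We may assume that $S_k\to S<+\infty$. Let $p_k$ be the function in \eqref{potential} for $K_k$. Along a subsequence, $p_k\to p$ a.e.\ and in $L^q_{\rm loc}(\R^n)$, where $p\in L^{nq/(n-q)}(\R^n)$ and $\int_{\R^n}|\nabla p|^q\dx\le\gamma S$.

For $\psi\in C_c^\infty(D;\R^m)$, the functions $(1-p_k)\psi\in W_{K_k}$ are bounded in $W$, so $G((1-p)\psi)<+\infty$. Since $b>0$ and $J(a)<+\infty$, we have $a\in L^1(D)$, so $V_a((1-p)\psi)<+\infty$ too. Hence $\F_B((1-p)\psi)<+\infty$ for every $\psi$, that is, $p=1$ on $B$.

It follows that $S\ge R^{n-q}$, and that equality forces $p=P_{y,R}$. If the radii are at most $R'$, then for $|x|$ large
\[
p(x)\le\Big(\frac{R'}{|x-y|-\diam D}\Big)^{(n-q)/(q-1)}<P_{y,R}(x)\,,
\]
so equality is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
If \eqref{R} fails, then
\[
0<b<b':=\limsup_{s\to+\infty}-\frac1s\log\PP(\kappa>s)\le+\infty\,.
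\]
Fix $B=\overline B_R(y)\subset D$ and set $F:=\F_B+V_{\bar a}$.

Since $\Lambda(t)=+\infty$ for $t>b$, there are integers $k_j\to+\infty$ with $\pi([k_j,k_j+1])\ge e^{-(b+o(1))k_j}$. Take $\eta_j:=k_j^{-1/2}$, and define $\e_j$ by $N=k_j(R+\eta_j)^{q-n}$. Then \eqref{big} holds for $B$, so along this sequence $I^-(F)\le bR^{n-q}$. In particular $F\in\K$.

Suppose that a large deviation principle holds with a lower semicontinuous rate function $I'$. Its upper bound, applied to small closed balls around $F$, gives $I'(F)\le bR^{n-q}$. Its lower bound then gives $I^-(F)\le bR^{n-q}$ along \emph{every} sequence.

Choose $R'<R$ with $b'(R')^{n-q}>bR^{n-q}$. The probability that some hole has radius larger than $R'$ is at most $\lambda N|D|\,\PP(\kappa>N(R')^{n-q})$. Along a suitable sequence $\e_j\to0$ this is at most $e^{-Nc}$ for some $c>bR^{n-q}$. After passing to a subsequence, the events
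\[
\A_j:=\{d(\F_{\e_j},F)<1/j\ \text{ and all radii are at most }R'\}
\]
therefore satisfy $\PP(\A_j)\ge e^{-N(bR^{n-q}+o(1))}$. Proposition \ref{prop:upper} yields $F=G+V_a$ with $J(a)<+\infty$, where $G$ is generated by families of balls with radii at most $R'$ and with contents of upper limit at most $R^{n-q}$. This contradicts Lemma \ref{lem:ball}.
\end{proof}

\section{Proof of Corollary \ref{cor:laplace}}\label{s:cor}

\emph{Step 1: Critical holes.} The function $\E(F):=\min(F+\Psi)$ is continuous on the compact space $\K$. Theorem \ref{thm:main}(i), and Proposition \ref{prop:lower} with $K=\emptyset$, hold for every law of the radii. By the two halves of Varadhan's lemma \cite[Section 4.3]{DZ}, the lower and upper limits of the left-hand side of \eqref{laplace} lie between
\[
\inf_{\K}(\beta\E+I)\qquad\text{and}\qquad\inf_a\big(\beta\E(\F_\emptyset+V_a)+J(a)\big)\,.
\]
These two numbers coincide, because $G+V_a\ge\F_\emptyset+V_a$ for every $G\in\K$. We now exchange the infima over $a$ and $u$. For $s\ge0$,
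\[
\min_{a\in[0,+\infty]}\big(sa+\Lambda^*(a)\big)=-\Lambda(-s)=\lambda\langle1-e^{-s\kappa}\rangle\,.
\]
The minimum is attained at $a=\Lambda'(-s)$ if $s>0$, and at $a=\bar a$ if $s=0$. Taking $s=\beta\varphi(u(x))$ gives \eqref{laplace}.

\smallskip
\emph{Step 2: Larger holes.} For every $k\in\N$ and $\e$ small, the holes contain the critical holes with marks $k\kappa_i$. Since $\E_\e$ increases with the holes, the lower limit of the left-hand side of \eqref{laplace} is at least its right-hand side with $\kappa$ replaced by $k\kappa$. As $k\to+\infty$, these coercive and lower semicontinuous functionals increase to
\[
\beta\int_Df(\nabla u)\dx+\beta\Psi(u)+\lambda|\{u\ne0\}|\,,
\]
so their minima converge to its minimum.

For the opposite inequality, fix $u\in W$ and $\eta>0$. Let $u':=\sigma(|v|/\delta)v$, where $\delta$ is small and then $v\in C_c^\infty(D;\R^m)$ is close to $u$ in $W$. With these choices,
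\[
\F_\emptyset(u')+\Psi(u')\le\F_\emptyset(u)+\Psi(u)+\eta\,,
\]
and $u'$ is supported in the compact set $Z:=\{|v|\ge\delta\}$, which satisfies $|Z|\le|\{u\ne0\}|+\eta$. The radii tend to zero uniformly, so with probability at least $e^{-\lambda N(|Z|+o(1))}$ no hole meets $Z$. On this event $\E_\e\le\F_\emptyset(u')+\Psi(u')$. Since $u$ and $\eta$ are arbitrary, the proof is complete. \qed

\end{document}
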